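\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{proposition}{section}
\numberwithin{equation}{section}

\def\alg{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cS{\mathcal{S}}
\def\A{\mathbf{A}}
\def\B{\mathbf{B}}
\def\C{\mathbf{C}}
\def\D{\mathbf{D}}
\def\E{\mathbf{E}}
\def\F{\mathbf{F}}
\def\M{\mathbf{M}}
\def\N{\mathbf{N}}
\def\X{\mathbf{X}}
\def\bZ{\mathbf{Z}}
\def\bL{\mathbf{L}}
\def\bR{\mathbf{R}}
\def\Ahat{\hat{\mathbf{A}}}
\def\Acheck{\check{\mathbf{A}}}
\def\Bhat{\hat{\mathbf{B}}}
\def\Bcheck{\check{\mathbf{B}}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\kk{\Bbbk}
\def\d{\partial}
\def\CTminus{\mathit{CT}^{-}}
\def\HTminus{\mathit{HT}^{-}}
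\def\CTinfty{\mathit{CT}^{\infty}}
\def\diag{\operatorname{diag}}
\def\slk{\operatorname{sl}}

\begin{document}

\title{A Short Proof of Invariance for Transverse Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that Ng's transverse complex is invariant, up to
stable tame isomorphism, under braid conjugation and positive
stabilization. The proof uses a form of the complex that depends on a
pair of braids. In this form, conjugation is a change of variables and
stabilization is a cancellation of generators. Exchanging the two braids
turns positive stabilization into negative stabilization, so the
topological invariance of the infinity complex follows with no further
computation.
\end{abstract}

\maketitle

\section{Introduction and Results}
\label{sec:intro}

In this paper, we reprove the invariance theorem for transverse
homology, the refinement of knot contact homology introduced by Ng
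\cite{Ng11} and by Ekholm, Etnyre, Ng, and Sullivan
\cite{EENStransverse}. We obtain the full statement: the coefficient
ring is the original one, and the equivalence is stable tame isomorphism.

We treat knots as closed braids. Let $B\in B_n$, and add a strand
labeled $0$ next to strand $1$. The \textit{positive} and
\textit{negative stabilizations} of $B$ are $B\sigma_0$ and
$B\sigma_0^{-1}$. (Conjugation by half twists shows that it makes no
difference on which side the strand is added.) By the Transverse Markov
Theorem \cite{OSh,Wrinkle}, two braids represent the same transverse knot
in standard contact $\R^3$ exactly when they are related by conjugations,
positive stabilizations, and their inverses. Allowing negative
stabilizations as well gives topological isotopy, by Markov's Theorem.

Put $R=\Z[\lambda^{\pm1},\mu^{\pm1}]$. A braid $B$ whose closure is a
knot determines a differential graded algebra (DGA) $\CTminus_*(B)$ over
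$R[U,V]$, the \textit{transverse complex}, with homology $\HTminus_*(B)$.
Its definition is recalled in Section~\ref{sec:defs}.

\begin{theorem}[{\cite[Thm.~1.2]{Ng11}}]
\label{thm:main}
The stable tame isomorphism class of $\CTminus_*(B)$ does not change when
$B$ is conjugated or positively stabilized. Hence this class, and the
graded algebra $\HTminus_*(B)$, depend only on the transverse knot
represented by $B$. The specialization of $\CTminus_*(B)$ at $U=V=1$ is
stable tame isomorphic to the framed knot DGA of \cite{Ngframed}.
\end{theorem}

The same argument covers the other flavors of the theory. The
\textit{hat} and \textit{double-hat} complexes are the specializations at
$(U,V)=(0,1)$ and $(0,0)$. The \textit{infinity} complex $\CTinfty_*(B)$
is obtained by inverting $U$ and $V$ and substituting
$\lambda(U/V)^{-(\slk(B)+1)/2}$ for $\lambda$. Here $\slk(B)=w(B)-n$,
and $w(B)$ is the exponent sum of $B$.

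\begin{theorem}[{\cite[Thm.~1.4]{Ng11}}]
\label{thm:infty}
Up to stable tame isomorphism, the hat and double-hat complexes depend
only on the transverse knot represented by $B$, and $\CTinfty_*(B)$
depends only on its topological type.
\end{theorem}

The proof in \cite{Ng11}, like its predecessors in
\cite{NgKCH1,Ngframed}, writes down an isomorphism for each Markov move.
Each of the two stabilizations needs a table of about twenty
substitutions, and the check that these are chain maps is left to the
reader. The proof in \cite{EENStransverse} uses holomorphic curves and
rests on the computation in \cite{EENS}. For $U=V=1$, Berest, Eshmatov,
and Yeung \cite{BEY} describe the knot DGA by means of a homotopy
coequalizer. This explains Markov invariance conceptually, but gives it
up to quasi-equivalence.

Our approach is to define a DGA $\cC(g,h)$ for a \textit{pair} of braids,
each decorated with a diagonal matrix, so that the transverse complex is
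of the form $\cC(1,h)$. We show that
\[
\cC(sg,sh)\cong\cC(g,h)\cong\cC(gs,hs)
\]
for every $s$, which gives conjugation invariance. For stabilization,
the first of these isomorphisms lets us put the old braid in one slot and
the new crossing in the other. The differentials needed to remove the new
strand then do not involve the old braid at all, and the generators
attached to that strand cancel in pairs. No isomorphism has to be written
down for this move. Negative stabilization is the same statement with the
slots exchanged.

Several ingredients come from earlier work. A presentation of the
degree-$0$ homology in terms of two braids appears as a computational
device in a footnote to \cite[\S5.2]{Ng11}, and $\cC(g,h)$ lifts that
presentation to the whole DGA. Lemma~\ref{lem:matrix} is
\cite[Lemma~2.8]{Ng11}. The cancellation lemma, Lemma~\ref{lem:cancel},
goes back to Chekanov \cite{Ch02}; see \cite[Thm.~2.1]{RS} for a
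statement in this form. We include proofs of both lemmas. The twisted
derivation in Section~\ref{ssec:conj} is that of the Baues--Lemaire
cylinder \cite{BL}, which was applied to knot contact homology in
\cite{BEY}, and the change of variables made there is a version of the
one in \cite{Ng11,Ngframed}. Besides the Markov theorems, we quote only
the existence of the braid group action used to define the complex.

Section~\ref{sec:defs} contains the definitions, and
Section~\ref{sec:proofs} the proofs of the two theorems.

\section{The Invariants}
\label{sec:defs}

Fix a commutative ring $\kk$, and let $\alg_n$ be the free associative
$\kk$-algebra on generators $a_{ij}$, $1\leq i\neq j\leq n$. The braid
group acts on $\alg_n$ \cite{NgKCH1}, with
$\phi_{BB'}=\phi_B\circ\phi_{B'}$, by
\[
\phi_{\sigma_k}:\quad
\begin{aligned}
a_{ki}&\mapsto -a_{k+1,i}-a_{k+1,k}a_{ki}, &
a_{k+1,i}&\mapsto a_{ki}, & a_{k,k+1}&\mapsto a_{k+1,k},\\
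a_{ik}&\mapsto -a_{i,k+1}-a_{ik}a_{k,k+1}, &
a_{i,k+1}&\mapsto a_{ik}, & a_{k+1,k}&\mapsto a_{k,k+1}.
\end{aligned}
\]
Here $i\neq k,k+1$, and the other generators are fixed.

Let $G_n$ be the semidirect product of $B_n$ with the group of invertible
diagonal matrices $\Delta=\diag(\Delta_1,\dots,\Delta_n)$ over $\kk$,
where conjugation by $\sigma_k$ exchanges $\Delta_k$ and $\Delta_{k+1}$.
Each element is uniquely of the form $B\Delta$, and
$\det(B\Delta)=\det\Delta$ defines a homomorphism $G_n\to\kk^\times$. Set
$\phi_\Delta(a_{ij})=\Delta_ia_{ij}\Delta_j^{-1}$. If $\pi$ is the
transposition of $k$ and $k+1$, then each monomial of
$\phi_{\sigma_k}(a_{ij})$ has the form $a_{\pi(i)\pi(j)}$ or
$a_{\pi(i)l}a_{l\pi(j)}$. It follows that
$\phi_{\sigma_k}\phi_\Delta=
\phi_{\sigma_k\Delta\sigma_k^{-1}}\phi_{\sigma_k}$, so $\phi$ is an action
of $G_n$. Maps are applied to matrices entry by entry.

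Add an idle strand $*=n+1$, with $\Delta_*=1$. For $g\in G_n$, define
$n\times n$ matrices $\bL_g,\bR_g$ over $\alg_n$ by
\[
\phi_g(a_{i*})=\sum_l(\bL_g)_{il}\,a_{l*},\qquad
\phi_g(a_{*i})=\sum_l a_{*l}\,(\bR_g)_{li}.
\]
For braids, these are the matrices $\Phi^L,\Phi^R$ of \cite{Ng11}.
Applying $\phi_g\circ\phi_h$ to $a_{i*}$ and $a_{*i}$ gives the chain rule
\begin{equation}
\label{eq:chain}
\bL_{gh}=\phi_g(\bL_h)\,\bL_g,\qquad \bR_{gh}=\bR_g\,\phi_g(\bR_h).
\end{equation}
We have $\bL_\Delta=\Delta$ and $\bR_\Delta=\Delta^{-1}$. The matrices
$\bL_{\sigma_k}$ and $\bR_{\sigma_k}$ agree with the identity outside the
$2\times2$ block indexed by $k,k+1$, where they are respectively
\begin{equation}
\label{eq:blocks}
\begin{pmatrix}-a_{k+1,k}&-1\\1&0\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}-a_{k,k+1}&1\\-1&0\end{pmatrix}.
\end{equation}

Let $\A_\geq$ and $\A_\leq$ be the lower and upper triangular matrices
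with $-1$ on the diagonal and $a_{ij}$ in the remaining positions, and
put $\A=\A_\geq+\A_\leq$. Introduce generators $b_{ij}$ for $i\neq j$,
and $c_{ij},d_{ij},e_{ij},f_{ij}$ for all $1\leq i,j\leq n$. They form
matrices $\B,\C,\D,\E,\F$, where $\B=\B_>+\B_<$ is the sum of a strictly
lower and a strictly upper triangular matrix. Finally, fix
$\alpha,\beta,\gamma,\delta\in\kk$ and set
\begin{alignat*}{2}
\Ahat&=\alpha\A_\geq+\beta\A_\leq, &\qquad
\Bhat&=\alpha\B_>+\beta\B_<,\\
\Acheck&=\gamma\A_\geq+\delta\A_\leq, &
\Bcheck&=\gamma\B_>+\delta\B_<.
\end{alignat*}

\begin{definition}
\label{def:pair}
For $g,h\in G_n$, let $\cC(g,h)=\cC_n(g,h)$ be the free $\kk$-algebra on
the $a_{ij}$ in degree $0$, the $b_{ij},c_{ij},d_{ij}$ in degree $1$, and
the $e_{ij},f_{ij}$ in degree $2$. Its differential obeys the signed
Leibniz rule and is given by $\d\A=0$ and
\begin{align*}
\d\B&=\phi_g(\A)-\phi_h(\A),\\
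\d\C&=\bL_g\Ahat-\bL_h\Acheck, &
\d\E&=\Bhat-\C\bR_g-\bL_h\D,\\
\d\D&=\Acheck\bR_g-\Ahat\bR_h, &
\d\F&=\Bcheck-\bL_g\D-\C\bR_h.
\end{align*}
\end{definition}

For $B\in B_n$ and $\tau\in\kk^\times$, we abbreviate
\[
\cC(B;\tau)=\cC(1,B\Lambda),\qquad \Lambda=\diag(\tau,1,\dots,1).
\]
By \eqref{eq:chain}, the differential of this DGA is
\begin{equation}
\label{eq:Ng}
\begin{aligned}
\d\B&=\A-\Lambda\phi_B(\A)\Lambda^{-1},\\
\d\C&=\Ahat-\Lambda\bL_B\Acheck, &
\d\E&=\Bhat-\C-\Lambda\bL_B\D,\\
\d\D&=\Acheck-\Ahat\bR_B\Lambda^{-1}, &
\d\F&=\Bcheck-\D-\C\bR_B\Lambda^{-1}.
\end{aligned}
\end{equation}
These are the formulas of \cite[Def.~2.2]{Ng11}, once the constants are
chosen as follows.

\begin{definition}
\label{def:transverse}
The \textit{transverse complex} of $B$ is
$\CTminus_*(B)=\cC(B;\lambda\mu^{-w(B)})$, with $\kk=R[U,V]$ and
$(\alpha,\beta,\gamma,\delta)=(1,\mu U,V,\mu)$.
\end{definition}

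All our DGAs are free as graded algebras on a finite, distinguished set of
generators of nonnegative degree. An \textit{elementary automorphism}
sends one generator $x$ to $ux+v$ and fixes the others, where
$u\in\kk^\times$ and $v$ has degree $|x|$ and does not involve $x$. An
algebra map is \textit{tame} if it is a composition of elementary
automorphisms and a degree-preserving relabeling of generators. Two DGAs
are \textit{tamely isomorphic}, written $\cong$, if there is a tame chain
map between them. A \textit{stabilization} of a DGA adjoins generators
$x,y$ with $\d x=y$ and $\d y=0$. Two DGAs are \textit{stable tame
isomorphic}, written $\simeq$, if they become tamely isomorphic after
each is stabilized finitely many times. Both relations are equivalence
relations.

It remains to check that $\d^2=0$ in Definition~\ref{def:pair}. This
follows from the next identity, which we also need for conjugation.

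\begin{lemma}
\label{lem:matrix}
If $g\in G_n$ and $\X$ is one of $\A_\geq,\A_\leq,\Ahat,\Acheck$, then
$\phi_g(\X)=\bL_g\X\bR_g$.
\end{lemma}

\begin{proof}
By linearity we may take $\X=\A_\geq$ or $\A_\leq$. By \eqref{eq:chain},
the elements $g$ that satisfy the identity form a subgroup, and this
subgroup contains the diagonal matrices. So let $g=\sigma_k$. Entries with
neither index in $\{k,k+1\}$ are fixed on both sides. For $i\neq k,k+1$,
the pair $(\X_{ki},\X_{k+1,i})$ is either $(0,0)$ or
$(a_{ki},a_{k+1,i})$, so $\phi_g$ transforms it by the first block in
\eqref{eq:blocks}. Likewise $(\X_{ik},\X_{i,k+1})$ is transformed by the
second block. On the remaining entries, with $p=a_{k+1,k}$ and
$q=a_{k,k+1}$, the claim is that
\begin{align*}
\begin{pmatrix}-p&-1\\1&0\end{pmatrix}
\begin{pmatrix}-1&0\\p&-1\end{pmatrix}
\begin{pmatrix}-q&1\\-1&0\end{pmatrix}
&=\begin{pmatrix}-1&0\\q&-1\end{pmatrix},\\
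\begin{pmatrix}-p&-1\\1&0\end{pmatrix}
\begin{pmatrix}-1&q\\0&-1\end{pmatrix}
\begin{pmatrix}-q&1\\-1&0\end{pmatrix}
&=\begin{pmatrix}-1&p\\0&-1\end{pmatrix}.
\end{align*}
Both hold by direct multiplication.
\end{proof}

We now have
$\d(\C\bR_g+\bL_h\D)=\bL_g\Ahat\bR_g-\bL_h\Ahat\bR_h=\d\Bhat$ and
$\d(\bL_g\D+\C\bR_h)=\bL_g\Acheck\bR_g-\bL_h\Acheck\bR_h=\d\Bcheck$.
Thus $\d^2=0$.

\section{Proofs of Invariance}
\label{sec:proofs}

Section~\ref{ssec:forms} collects some ways of rewriting a DGA.
Conjugation is treated in Section~\ref{ssec:conj} and stabilization in
Section~\ref{ssec:stab}, for arbitrary $\kk$ and
$\alpha,\beta,\gamma,\delta$. In Section~\ref{ssec:conclusion}, we
specialize these and deduce the two theorems.

\subsection{Equivalent forms of the DGA}
\label{ssec:forms}

\begin{lemma}[Cancellation]
\label{lem:cancel}
Let $x,y$ be generators of a DGA $\alg$ with $\d x=uy+v$, where
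$u\in\kk^\times$ and $v$ does not involve $y$. Then
$\alg\simeq\alg/(x,\d x)$. The quotient is the DGA on the remaining
generators obtained by setting $x=0$ and $y=-u^{-1}v$.
\end{lemma}

\begin{proof}
Suppose first that $\cS$ is a stabilization of a DGA $\cS'$, with new
generators $x,y$. As a complex, $\cS=\cS'\oplus I$, where $I$ is the ideal
generated by $x$ and $y$. Splitting each word at the first occurrence of
$x$ or $y$ identifies $I$ with the tensor product of complexes
$\cS'\otimes(\kk x\oplus\kk y)\otimes\cS$. The middle factor is
contractible, so $I$ is acyclic.

Returning to $\alg$, an elementary change of generators makes $\d x=y$.
List the other generators as $z_1,\dots,z_m$ in order of nondecreasing
degree. Assume inductively that $\cS'=\kk\langle z_1,\dots,z_{i-1}\rangle$
is closed under $\d$, and let $\cS$ be generated by $\cS',x,y$. The cycle
$\d z_i$ lies in $\cS$ for degree reasons, so its component in $I$ is
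$\d\zeta$ for some $\zeta\in I$ of degree $|z_i|$. Replace $z_i$ by
$z_i-\zeta$. This change is elementary, achieves $\d z_i\in\cS'$, and does
not alter the class of $z_i$ modulo $(x,y)$. After $m$ steps, $\alg$ is
presented as a stabilization of $\alg/(x,y)$.
\end{proof}

We call this operation \textit{canceling $x$ against $y$}. The first
paragraph of the proof also shows that stable tame isomorphic DGAs have
isomorphic homology algebras.

To recognize tame maps, we use the following observation. Suppose that an
algebra map sends each of the six families $a,b,c,d,e,f$ to expressions in
that family and earlier ones. It is then a composition of six maps, each
of which changes one family only, and it is tame if these six are. For
$\X\in\{\C,\D,\E,\F\}$, the substitution
\[
\X\mapsto\M\X\N+\bZ
\]
is tame if $\bZ$ involves only earlier families and $\M,\N$ are products
of elementary matrices over $\alg_n$ and invertible diagonal matrices over
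$\kk$. Indeed, each row or column operation is a composition of elementary
automorphisms. By \eqref{eq:blocks}, the matrices $\bL_s,\bR_s$ are such
products when $s$ is $\sigma_k$ or diagonal, and so are their images under
any $\phi_g$.

Let $\cC^\dagger$ denote the construction of Definition~\ref{def:pair}
with $(\alpha,\beta)$ and $(\gamma,\delta)$ interchanged, that is, with
hats and checks interchanged.

\begin{proposition}
\label{prop:left}
For $g,h,s\in G_n$, we have
\[
\cC(g,h)\cong\cC^\dagger(h,g)\qquad\text{and}\qquad
\cC(g,h)\cong\cC(sg,sh).
\]
\end{proposition}

\begin{proof}
The first isomorphism is
$(\A,\B,\C,\D,\E,\F)\mapsto(\A,-\B,-\C,-\D,-\F,-\E)$.

For the second, we may assume that $s$ is $\sigma_k$ or diagonal. By
\eqref{eq:chain} and Lemma~\ref{lem:matrix}, the following hold in
$\cC(sg,sh)$:
\begin{align*}
\d\B&=\phi_s\bigl(\phi_g(\A)-\phi_h(\A)\bigr),\\
\d(\C\bR_s)&=\phi_s(\bL_g\Ahat-\bL_h\Acheck),\\
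\d(\bL_s\D)&=\phi_s(\Acheck\bR_g-\Ahat\bR_h),\\
\d\E&=\Bhat-(\C\bR_s)\,\phi_s(\bR_g)-\phi_s(\bL_h)\,(\bL_s\D),\\
\d\F&=\Bcheck-\phi_s(\bL_g)\,(\bL_s\D)-(\C\bR_s)\,\phi_s(\bR_h).
\end{align*}
Hence
$(\A,\B,\C,\D,\E,\F)\mapsto(\phi_s(\A),\B,\C\bR_s,\bL_s\D,\E,\F)$
is a chain map from $\cC(g,h)$. It is tame provided that $\phi_s$ is.
A diagonal $s$ rescales the generators. Up to order and sign,
$\phi_{\sigma_k}$ adds $a_{k+1,k}a_{ki}$ to $a_{k+1,i}$ and adds
$a_{ik}a_{k,k+1}$ to $a_{i,k+1}$, for each $i\neq k,k+1$. The added terms
involve none of the generators being modified, so $\phi_{\sigma_k}$ is
tame.
\end{proof}

\subsection{Invariance proofs I: conjugation}
\label{ssec:conj}

\begin{proposition}
\label{prop:right}
For $g,h,s\in G_n$, we have $\cC(gs,hs)\cong\cC(g,h)$.
\end{proposition}

\begin{proof}
Again we may assume that $s$ is $\sigma_k$ or diagonal. Write
$x'=\phi_g(x)$ and $x''=\phi_h(x)$, and put $\ell=\bL_s$ and $r=\bR_s$.
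By \eqref{eq:chain},
\[
\bL_{gs}=\ell'\bL_g,\qquad \bL_{hs}=\ell''\bL_h,\qquad
\bR_{gs}=\bR_gr',\qquad \bR_{hs}=\bR_hr''.
\]
Define a $\kk$-linear map $\eta:\alg_n\to\cC(g,h)$ by $\eta(1)=0$,
$\eta(a_{ij})=b_{ij}$, and
\[
\eta(xy)=\eta(x)\,y''+x'\,\eta(y).
\]
Then $\d\eta(x)=x'-x''$, by induction on the length of a word. Also
$\eta(\Ahat)=\Bhat$ and $\eta(\Acheck)=\Bcheck$.

We construct a chain map $\Psi:\cC(gs,hs)\to\cC(g,h)$. In degrees $0$ and
$1$, set $\Psi(\A)=\A$ and
\begin{align*}
\Psi(\B)&=\eta(\phi_s(\A)),\\
\Psi(\C)&=\ell'\C+\eta(\ell)\,\bL_h\Acheck,\\
\Psi(\D)&=\D r''+\Acheck\bR_g\,\eta(r).
\end{align*}
The differentials of these three matrices are
$\phi_{gs}(\A)-\phi_{hs}(\A)$,
$\ell'\bL_g\Ahat-\ell''\bL_h\Acheck$, and
$\Acheck\bR_gr'-\Ahat\bR_hr''$, as required. By Lemma~\ref{lem:matrix},
$\Psi(\Bhat)=\eta(\ell\Ahat r)$ and $\Psi(\Bcheck)=\eta(\ell\Acheck r)$.

Consider $\F$. By the product rule for $\eta$ and Lemma~\ref{lem:matrix},
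\begin{align*}
\Psi(\Bcheck)&=\eta(\ell)\Acheck''r''+\ell'\Bcheck r''
 +\ell'\Acheck'\eta(r),\\
\bL_{gs}\Psi(\D)&=\ell'\bL_g\D r''+\ell'\Acheck'\eta(r),\\
\Psi(\C)\bR_{hs}&=\ell'\C\bR_hr''+\eta(\ell)\Acheck''r''.
\end{align*}
Subtracting the last two lines from the first gives
$\Psi(\d\F)=\d(\ell'\F r'')$. So we set $\Psi(\F)=\ell'\F r''$.

For $\E$, we make the same computation with $'$ and $''$ exchanged. The
exchange costs only boundaries, since the Leibniz rule gives
\begin{align*}
\eta(xy)&=\eta(x)\,y'+x''\eta(y)+\d\bigl(\eta(x)\eta(y)\bigr),\\
\Psi(\C)&=\ell''\C+\eta(\ell)\,\bL_g\Ahat+\d\bigl(\eta(\ell)\,\C\bigr),\\
\Psi(\D)&=\D r'+\Ahat\bR_h\,\eta(r)+\d\bigl(\D\,\eta(r)\bigr).
\end{align*}
Write $\equiv$ for equality modulo boundaries of elements that involve
only the $a,b,c,d$ generators. Then
\begin{align*}
\Psi(\Bhat)&\equiv\eta(\ell)\Ahat'r'+\ell''\Bhat r'+\ell''\Ahat''\eta(r),\\
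\Psi(\C)\bR_{gs}&\equiv\ell''\C\bR_gr'+\eta(\ell)\Ahat'r',\\
\bL_{hs}\Psi(\D)&\equiv\ell''\bL_h\D r'+\ell''\Ahat''\eta(r).
\end{align*}
Subtracting as before gives $\Psi(\d\E)=\d(\ell''\E r'+\bZ)$ for some
matrix $\bZ$ of degree $2$ in the $a,b,c,d$ generators. We set
$\Psi(\E)=\ell''\E r'+\bZ$, and $\Psi$ is a chain map.

By the observation in Section~\ref{ssec:forms}, tameness needs to be
checked only on the $b$ generators. A diagonal $s$ rescales them. For
$s=\sigma_k$, up to order and sign, $\Psi$ adds
$b_{k+1,k}a''_{ki}+a'_{k+1,k}b_{ki}$ to $b_{k+1,i}$ and adds
$b_{ik}a''_{k,k+1}+a'_{ik}b_{k,k+1}$ to $b_{i,k+1}$, for each
$i\neq k,k+1$. Once more, the added terms involve none of the generators
being modified.
\end{proof}

\begin{corollary}
\label{cor:conj}
Suppose that the closure of $B\in B_n$ is a knot. If
$g=\tilde B\Lambda\in G_n$, with $\tilde B$ conjugate to $B$ and $\Lambda$
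diagonal, then $\cC(1,g)\cong\cC(B;\det g)$.
\end{corollary}

\begin{proof}
Propositions~\ref{prop:right} and~\ref{prop:left} give
$\cC(1,g)\cong\cC(s,gs)\cong\cC(1,s^{-1}gs)$ for all $s\in G_n$.
Conjugating by a braid, we may assume that $\tilde B=B$. Conjugating next
by a diagonal matrix $\Delta$ multiplies $\Lambda$ by
$(B^{-1}\Delta B)^{-1}\Delta$. Since $B$ permutes the diagonal entries by
an $n$-cycle, every diagonal matrix of determinant $1$ has this form. We
may therefore arrange that $\Lambda=\diag(\det g,1,\dots,1)$.
\end{proof}

\subsection{Invariance proofs II: stabilization}
\label{ssec:stab}

Label the strands for $G_{n+1}$ by $0,\dots,n$, and regard $G_n$ as the
subgroup supported on strands $1,\dots,n$.

\begin{proposition}
\label{prop:stab}
Assume that $\alpha$ and $\delta$ are units. Put $t=\alpha/\delta$ and
$h=\sigma_0\cdot\diag(t,1,\dots,1)\in G_{n+1}$. Then
$\cC_{n+1}(g,h)\simeq\cC_n(g,1)$ for every $g\in G_n$.
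\end{proposition}

\begin{proof}
The matrices $\bL_g,\bR_g$ on $n+1$ strands are block sums of the
$1\times1$ identity with those on $n$ strands. By \eqref{eq:chain} and
\eqref{eq:blocks}, for any matrix $\M$ we have
\begin{equation}
\label{eq:rows}
\begin{aligned}
(\bL_h\M)_{0j}&=-t\,(a_{10}\M_{0j}+\M_{1j}), &\qquad
(\bL_h\M)_{1j}&=\M_{0j},\\
(\M\bR_h)_{i0}&=-t^{-1}(\M_{i0}\,a_{01}+\M_{i1}), &
(\M\bR_h)_{i1}&=\M_{i0}.
\end{aligned}
\end{equation}
The other rows of $\bL_h\M$, and the other columns of $\M\bR_h$, are those
of $\M$.

We remove all generators with an index $0$ by Lemma~\ref{lem:cancel}. Each
formula below is read off from Definition~\ref{def:pair} and
\eqref{eq:rows}, in the quotient produced by the preceding steps.

\smallskip
\noindent\textsc{Step 1.} We have
\[
\d e_{00}=-c_{00}+t\,(a_{10}d_{00}+d_{10}),\qquad
\d f_{00}=-d_{00}+t^{-1}(c_{00}a_{01}+c_{01}).
\]
Cancel $e_{00}$ against $d_{10}$, and $f_{00}$ against $c_{01}$.

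\smallskip
\noindent\textsc{Step 2.} We have
\[
\d c_{00}=-(\alpha+\beta)-\alpha a_{10},\qquad
\d d_{00}=-(\gamma+\delta)-\delta a_{01}.
\]
Cancel $c_{00}$ against $a_{10}$, and $d_{00}$ against $a_{01}$. Now
$\alpha a_{10}=-(\alpha+\beta)$ and $\delta a_{01}=-(\gamma+\delta)$, and
the relations from Step 1 become $d_{10}=c_{01}=0$.

\smallskip
\noindent\textsc{Step 3.} For $j\geq2$,
\begin{align*}
\d c_{0j}&=\beta a_{0j}+\alpha\,(a_{10}a_{0j}+a_{1j})
 =\alpha\,(a_{1j}-a_{0j}),\\
\d d_{j0}&=\gamma a_{j0}+\delta\,(a_{j0}a_{01}+a_{j1})
 =\delta\,(a_{j1}-a_{j0}).
\end{align*}
Cancel $c_{0j}$ against $a_{0j}$, and $d_{j0}$ against $a_{j0}$. Row $0$
of $\C$ and column $0$ of $\D$ are now zero.

\smallskip
\noindent\textsc{Step 4.} For $i\geq1$,
\[
\d e_{i0}=\alpha b_{i0}-c_{i0},\qquad \d f_{0i}=\delta b_{0i}-d_{0i}.
\]
Cancel $e_{i0}$ against $b_{i0}$, and $f_{0i}$ against $b_{0i}$.

\smallskip
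\noindent\textsc{Step 5.} For $i\geq1$,
\begin{align*}
\d f_{i0}&=\gamma b_{i0}+t^{-1}(c_{i0}a_{01}+c_{i1})
 =t^{-1}(c_{i1}-c_{i0}),\\
\d e_{0i}&=\beta b_{0i}+t\,(a_{10}d_{0i}+d_{1i})
 =t\,(d_{1i}-d_{0i}).
\end{align*}
Cancel $f_{i0}$ against $c_{i0}$, and $e_{0i}$ against $d_{0i}$.

\smallskip
The surviving generators are exactly those of $\cC_n(g,1)$. Steps 2, 3,
and 5 have imposed the relations
\[
\Acheck_{0i}=\Acheck_{1i},\qquad \Ahat_{i0}=\Ahat_{i1},\qquad
d_{0i}=d_{1i},\qquad c_{i0}=c_{i1}\qquad(i\geq1).
\]
By \eqref{eq:rows}, the matrices $\bL_h\Acheck$, $\Ahat\bR_h$, $\bL_h\D$,
$\C\bR_h$ therefore agree with $\Acheck$, $\Ahat$, $\D$, $\C$ in all
entries with both indices positive. Moreover, for $j\geq2$, Step 3 gives
$\phi_h(a_{1j})=a_{0j}=a_{1j}$ and $\phi_h(a_{j1})=a_{j0}=a_{j1}$, while
$\phi_h$ fixes the other generators of $\alg_n$. So in the differential of
every surviving generator, $h$ can be replaced by $1$. The quotient is
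$\cC_n(g,1)$.
\end{proof}

\begin{corollary}
\label{cor:stab}
Suppose that the closure of $B\in B_n$ is a knot, and let
$\tau\in\kk^\times$.
\begin{enumerate}
\item If $\alpha$ and $\delta$ are units, then
$\cC(B\sigma_0;\tau\alpha/\delta)\simeq\cC(B;\tau)$.
\item If $\beta$ and $\gamma$ are units, then
$\cC(B\sigma_0^{-1};\tau\beta/\gamma)\simeq\cC(B;\tau)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $g=B\cdot\diag(\tau,1,\dots,1)\in G_n$. For (1), take $h$ as in
Proposition~\ref{prop:stab}. That proposition and
Proposition~\ref{prop:left} give
\[
\cC_{n+1}(1,gh)\cong\cC_{n+1}(g^{-1},h)\simeq\cC_n(g^{-1},1)
\cong\cC_n(1,g).
\]
The element $gh$ has underlying braid $B\sigma_0$ and determinant
$\tau\alpha/\delta$, so (1) follows from Corollary~\ref{cor:conj}.

For (2), take $h=\sigma_0\cdot\diag(\gamma/\beta,1,\dots,1)$ and apply
Proposition~\ref{prop:stab} to $\cC^\dagger$:
\[
\cC_{n+1}(1,h^{-1}g)\cong\cC_{n+1}(h,g)\cong\cC^\dagger_{n+1}(g,h)
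\simeq\cC^\dagger_n(g,1)\cong\cC_n(1,g).
\]
The element $h^{-1}g$ has determinant $\tau\beta/\gamma$, and its
underlying braid $\sigma_0^{-1}B$ is conjugate to $B\sigma_0^{-1}$. So (2)
also follows from Corollary~\ref{cor:conj}.
\end{proof}

\subsection{Proofs of the main theorems}
\label{ssec:conclusion}

From now on, $(\alpha,\beta,\gamma,\delta)=(1,\mu U,V,\mu)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\kk=R[U,V]$ and $\tau=\lambda\mu^{-w(B)}$. Conjugation preserves
$w(B)$, so Corollary~\ref{cor:conj} gives invariance under conjugation.
Positive stabilization multiplies $\tau$ by $\mu^{-1}=\alpha/\delta$, so
Corollary~\ref{cor:stab}(1) gives invariance under positive stabilization.
Transverse invariance of the DGA follows from the Transverse Markov
Theorem, and that of its homology from the remark after
Lemma~\ref{lem:cancel}.

Now set $U=V=1$, so that $\Ahat=\Acheck$ and $\Bhat=\Bcheck$. In
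\eqref{eq:Ng}, use $\F-\E$ as generators in place of $\F$. The $b$
generators then occur only in the differentials of the $e_{ij}$ with
$i\neq j$. Cancel each such $e_{ij}$ against $b_{ij}$, whose coefficient
is $1$ or $\mu$. What remains is generated by the entries of
$\A,\C,\D,\F-\E$ and the elements $-e_{ii}$, with
\begin{align*}
\d\C&=(1-\Lambda\bL_B)\,\Ahat,\\
\d\D&=\Ahat\,(1-\bR_B\Lambda^{-1}),\\
\d(\F-\E)&=\C\,(1-\bR_B\Lambda^{-1})-(1-\Lambda\bL_B)\,\D,\\
\d(-e_{ii})&=(\C+\Lambda\bL_B\D)_{ii}.
\end{align*}
These are the defining formulas of the framed knot DGA
\cite[Def.~2.6]{Ngframed}, where $\Ahat,\C,\D,\F-\E,-e_{ii}$ are called
$A,B,C,D,e_i$. The first entry of $\Lambda$ is $\lambda\mu^{-w(B)}$, which
is the normalization to framing $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infty}]
Specializing $U$ and $V$ preserves stable tame isomorphism, so the
statement about the hat and double-hat complexes follows from
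Theorem~\ref{thm:main}. Over $\kk=R[U^{\pm1},V^{\pm1}]$, all four of
$\alpha,\beta,\gamma,\delta$ are units, and
\[
\CTinfty_*(B)=\cC(B;\tau),\qquad
\tau=\lambda\mu^{-w(B)}(U/V)^{-(\slk(B)+1)/2}.
\]
Conjugation preserves $\tau$. Positive stabilization raises $w$ by $1$ and
preserves $\slk$, so it multiplies $\tau$ by $\mu^{-1}=\alpha/\delta$.
Negative stabilization lowers $w$ by $1$ and $\slk$ by $2$, so it
multiplies $\tau$ by $\mu U/V=\beta/\gamma$. By
Corollaries~\ref{cor:conj} and~\ref{cor:stab}, $\CTinfty_*(B)$ is
invariant under all Markov moves.
\end{proof}

\end{document}
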